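\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mm}{\mathring\mu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Partial regularity in a model for biomembranes]{Curvature-driven phase separation in biomembranes: Partial regularity and separation from the pure phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Cahn--Hilliard equation with singular potential coupled to a fourth-order equation for the height of a membrane. Weak solutions of this system were constructed by Knopf, Pe\v{s}i\'c and Trautwein. We first show that solutions exist for square integrable data, regularize instantaneously and satisfy the energy equality. Our main result is a partial regularity theorem for the Flory--Huggins potential. In three dimensions, the solution is smooth outside a closed set of parabolic Hausdorff dimension at most one, and the singular times have vanishing $\frac14$-dimensional Hausdorff measure. Corresponding bounds hold in dimensions four and five, and in two dimensions there are no singular points. We also exclude singular points in three dimensions if the derivative of the potential blows up like the power $-\frac13$ of the distance to the pure phases, or faster. The results include the classical Cahn--Hilliard equation on the torus, for which the dimension bounds and the exponent $\frac13$ appear to be new.
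\end{abstract}

\maketitle

\section{Introduction}

Bilayers made of several lipid species can separate into domains, which the interplay of composition and curvature arranges into stripes or dots. A phase-field description of this effect was given in \cite{KSA}. In the form considered by Knopf, Pe\v{s}i\'c and Trautwein \cite{KPT}, a membrane with composition $u$ and height $h$ over the flat torus $\Omega=\mathbb T^d$ has the energy
\begin{equation}\label{F}
F(u,h)=\int_\Omega\Big(\frac1\eps W(u)+\frac\eps2|\nabla u|^2+\frac12G\nabla h\cdot\nabla h+\frac\kappa2|\Delta h|^2-L\nabla h\cdot\nabla u\Big)\dd x .
\end{equation}
The matrices $G$ and $L$ describe surface tension and coupling, and $W=W_1+W_2$ is a double-well potential with convex part $W_1$. The gradient flow of $F$ in $H^{-1}\times L^2$ is\footnote{The sign of the last term in \eqref{PDE3} is that of the derivation and the weak formulation in \cite{KPT}. The introduction of \cite{KPT} displays the opposite sign.}
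\begin{subequations}\label{PDE}
\begin{align}
\partial_tu&=\Delta\mu,\label{PDE1}\\
\mu&=-\eps\Delta u+\eps^{-1}\big(\xi+W_2'(u)\big)+\Div(L\nabla h),\qquad \xi\in\partial W_1(u),\label{PDE2}\\
\partial_th&=\Div(G\nabla h)-\kappa\Delta^2h-\Div(L\nabla u)\label{PDE3}
\end{align}
\end{subequations}
in $Q=(0,\infty)\times\Omega$. For data of finite energy and $d\ge2$, Theorems~4.2, 4.6 and 4.7 of \cite{KPT} provide a weak solution with unique components $u$ and $h$. It satisfies an energy inequality containing half of the dissipation. For singular potentials, the spatial regularity obtained there is $u\in L^2(0,T;H^2)$ and $h\in L^2(0,T;H^4)$.

The obstruction to higher regularity is the set
\[
\Sigma=\{(t,x)\in Q:\ |u(t,x)|=1\},
\]
on which the derivative of the Flory--Huggins potential is infinite. This obstruction is already present for $L=0$, when \eqref{PDE1}--\eqref{PDE2} is the classical Cahn--Hilliard equation. We recall what is known for that equation, mostly on bounded domains with Neumann conditions; see \cite{Wu} for a survey.

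For $d=2$ and the logarithmic potential, $\Sigma$ is empty \cite{MZ,GGG}. Gal and Poiatti \cite{GP} reduced the required growth of $|W_1'|$ to $|\ln(1-|s|)|^\alpha$ with $\alpha>\frac12$. For $d=3$ and the logarithmic potential, the solution is separated from $\pm1$ at almost every time \cite{MZ} and at all large times \cite{AW}. Separation at all positive times is known if $|W_1'|$ grows like a sufficiently large power $(1-|s|)^{-\alpha}$ \cite{MZ,LP}. To the best of our knowledge, the widest range is $\alpha>\frac37$, due to Londen and Petzeltov\'a \cite{LP}. The three-dimensional logarithmic case has been settled for the nonlocal equation \cite{Po} and for a relaxed equation \cite{CGGGR}, but it is open for the local one; see, e.g., \cite[Remark~4.1]{LRS}. We are not aware of an earlier bound on the Hausdorff dimension of $\Sigma$ or of its projection onto the time axis.

\step{Outline of the main results.}
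Theorem~\ref{T:WP} strengthens the existence theory of \cite{KPT} in every dimension. It admits data of infinite energy, and it yields the energy equality, bounds that are uniform in $t\ge\tau>0$, and uniqueness of $\mu$ and $\xi$ also for the double-obstacle potential. Its proof uses established methods \cite{Br,KNP,AW,Ab}. The remaining results concern $d\le5$.

Our main result is Theorem~\ref{T:PR}. For the Flory--Huggins potential and $d\in\{3,4,5\}$, the set $\Sigma$ has parabolic Hausdorff dimension at most $d-2$, whereas $Q$ has dimension $d+4$. Moreover, the singular times form an $\mathcal H^{(d-2)/4}$-null set. These statements are modelled on the theorems of Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN} for the Navier--Stokes equations. Theorem~\ref{T:SEP} shows that the solution is smooth outside $\Sigma$, and that $\Sigma=\emptyset$ for the exponents $\alpha\ge\frac12$ if $d=2$ and $\alpha\ge\frac13$ if $d=3$, in the two scales above. Theorem~\ref{T:GEN} bounds the dimension of the set of times at which $\mu$ is unbounded, for every admissible potential. We do not decide whether $\Sigma$ is empty for the Flory--Huggins potential in three dimensions.

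Localizing the estimate for $\nabla\mu$ would produce a term containing $\partial_t\mu$, which we cannot control. In contrast to \cite{CKN}, we therefore use global estimates only. We show that spatial averages of $\mu$ must be large wherever $|u|$ is close to $1$. On the other hand, convexity gives $\nabla\mu$ half a derivative in time; estimates of this type are known for abstract gradient flows \cite{Sa,NSV}. The two facts become incompatible when integrated against a measure of finite energy on $\Sigma$.

\step{Structure of the paper.}
Section~\ref{S:pre} contains the assumptions and some tools. In Section~\ref{S:GF} we compute the subdifferential of $F$. The theorems are stated in Subsection~\ref{S:main} and proved in Subsection~\ref{S:proofs}.

\section{Notation, assumptions and preliminaries}\label{S:pre}

\subsection{General assumptions}
Let $\Omega=(\R/\mathbb Z)^d$ with $d\ge2$, and let $|x|$ be the distance from $x$ to $0$ in $\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\langle v\rangle$ for the mean of $v$, and $\mathring v=v-\langle v\rangle$. A subscript $(m)$ on a function space prescribes the mean $m$. The space $H^{-1}_{(0)}$ carries the norm $\|v\|_{-1}=\|\nabla(-\Delta)^{-1}v\|$. We set $p=\frac{2d}{d-2}$ if $d\ge3$, and let $p\in[2,\infty)$ be arbitrary if $d=2$. Thus $H^1\subset L^p$, and $p>d/2$ if $d\le5$.

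The parabolic distance is $\varrho((t,x),(t',y))=|x-y|+|t-t'|^{1/4}$. Parabolic Hausdorff measures $\mathcal P^s$, the parabolic dimension and the H\"older spaces $\mathcal C^s$ refer to $\varrho$. Hausdorff measures on $\R$ are denoted by $\mathcal H^s$.
\begin{enumerate}[label=\textbf{(A)},leftmargin=*]
\item The constants $\eps,\kappa$ are positive, the matrices $G,L\in\R^{d\times d}$ are symmetric, and $G$ is positive semidefinite. We write $|L|$ for the operator norm. The case $L=0$ is allowed.
\end{enumerate}

\subsection{Assumptions on the potential and the data}
\begin{enumerate}[leftmargin=2.4em]
\item[\textbf{(S)}] $W=W_1+W_2$, where $W_1:\R\to[0,\infty]$ is convex and lower semicontinuous with $W_1(0)=0$, and $W_2\in C^1(\R)$ has a $\gamma$-Lipschitz derivative. The function $W(s)-\eps\kappa^{-1}|L|^2s^2$ is bounded from below. We write $\beta=\partial W_1$, and $D$ for the interior of $\{W_1<\infty\}$.
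\item[\textbf{(I)}] $u_0,h_0\in L^2(\Omega)$, $u_0\in\overline D$ almost everywhere, and $m:=\langle u_0\rangle\in D$.
\end{enumerate}
Both the regular and the singular potentials of \cite{KPT} satisfy (S). When studying $\Sigma$, we also assume:
\begin{enumerate}[leftmargin=2.4em]
\item[\textbf{(B)}] $D=(-1,1)$, $W_1\in C^1(D)$, and $b_\pm(\lambda):=\pm W_1'(\pm(1-\lambda))\to\infty$ as $\lambda\downarrow0$.
\end{enumerate}
The functions $b_\pm$ are nonincreasing on $(0,1]$ and vanish at $1$. We extend them by zero for $\lambda>1$. The Flory--Huggins potential, with $W_1(s)=\frac\theta2[(1+s)\ln(1+s)+(1-s)\ln(1-s)]$ and quadratic $W_2$, satisfies (S) and (B) with $b_\pm(\lambda)=\frac\theta2\ln\frac{2-\lambda}\lambda$.

\subsection{Results from the literature}
\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*,itemsep=1ex]
\item \emph{Gradient flows} (\cite[Chapter~III]{Br}, \cite[Theorems~2.4.15 and 4.0.4]{AGS}). Let $\Phi$ be a proper, lower semicontinuous functional on a Hilbert space $H$, bounded from below, such that $\Phi+\frac\omega2\|\cdot\|_H^2$ is convex for some $\omega\ge0$. We write $\zeta\in\partial\Phi(z)$ if $\Phi(z)<\infty$ and
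\[
\Phi(\tilde z)\ge\Phi(z)+(\zeta,\tilde z-z)_H-\tfrac\omega2\|\tilde z-z\|_H^2\quad\text{for all }\tilde z\in H.
\]
For $z_0$ in the closure of $\{\Phi<\infty\}$ there is a unique $z\in C([0,\infty);H)\cap H^1_{\rm loc}((0,\infty);H)$ with $z(0)=z_0$ and $-z'\in\partial\Phi(z)$ almost everywhere. Any two solutions, also on a bounded time interval, satisfy $\|z(t)-\tilde z(t)\|_H\le e^{\omega t}\|z_0-\tilde z_0\|_H$. The right derivative $z'(t)$ exists and satisfies the inclusion for every $t>0$, and $e^{-\omega t}\|z'(t)\|_H$ is nonincreasing. Finally, $\Phi(z(s))-\Phi(z(t))=\int_s^t\|z'\|_H^2$ for $0<s<t$, and also for $s=0$ if $\Phi(z_0)<\infty$.

\item \emph{Interior Schauder estimate.} Let $c>0$, let $s>0$ not be an integer, and let $U'\Subset U\subset\R\times\Omega$ be open. If $w\in L^\infty(U)$ solves $\partial_tw+c\Delta^2w=\sum\partial_i\partial_jf_{ij}$ in $U$, then
\[
\|w\|_{\mathcal C^{s+2}(U')}\le C\Big(\|w\|_{L^\infty(U)}+\sum\|f_{ij}\|_{\mathcal C^s(U)}\Big).
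\]
This follows from the classical theory \cite{So}: solve with cut-offs of the $f_{ij}$ as right-hand sides, differentiate twice, and subtract the result from $w$.

\item \emph{Densities} (\cite[Theorem~6.9]{Ma}, \cite[Section~2.4.3]{EG}). Let $0<s<1$, let $\Theta$ be nondecreasing and $g$ locally integrable on an open interval. For $\mathcal H^s$-almost every $t$, we have $\Theta(t+\ell)-\Theta(t)=O(\ell^s)$ and $\int_t^{t+\ell}|g|=o(\ell^s)$ as $\ell\downarrow0$.

\item \emph{Frostman's lemma} (\cite[Theorem~8.17]{Ma}). A compact metric space of positive $s$-dimensional Hausdorff measure carries a nonzero finite Borel measure $\sigma$ with $\sigma(B_r)\le Cr^s$ for all balls $B_r$.
\end{enumerate}

\subsection{Averaging by the resolvent}
Let $2\le d\le5$ and $0<r\le1$. We average in space with $A_r=(I-r^2\Delta)^{-1}$. The periodic heat kernel satisfies $0<\Gamma_s(x)\le C(1+s^{-d/2})e^{-|x|^2/(8s)}$. Hence $A_r$ is the convolution with the probability density $K_r=\int_0^\infty e^{-s}\Gamma_{r^2s}\dd s$, and
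\begin{equation}\label{tail}
K_r(x)\le C_\delta\quad\text{for $|x|\ge\delta$, uniformly in $r$.}
\end{equation}
Since $p>d/2$, we have $K_r\in L^{p'}$, so $A_r$ maps $L^p$, and thus $H^1$, boundedly into $C(\Omega)$. Comparing Fourier multipliers gives
\begin{equation}\label{res}
A_{r/2}-A_r=-\tfrac34r^2A_rA_{r/2}\Delta .
\end{equation}
Put $k_r(x)=(|x|+r)^{2-d}$ if $d\ge3$, $k_r(x)=\ln(2/r)$ if $d=2$, and $\Lambda(r)=k_r(0)^{1/2}$.

\begin{lemma}\label{L:res}
For every $g\in H^1_{(0)}$ and every finite Borel measure $\nu\ge0$ on $\Omega$,
\begin{equation}\label{energy}
\Big|\int A_rg\dd\nu\Big|\le C\|\nabla g\|\Big(\iint k_r(x-y)\dd\nu(x)\dd\nu(y)\Big)^{1/2},
\end{equation}
where $C=C(d)$. Moreover,
\begin{equation}\label{sup}
\|A_rg\|_{L^\infty}\le C\Lambda(r)\|\nabla g\|\qquad\text{and}\qquad\|A_rg\|_{L^\infty}=o(\Lambda(r))\quad\text{as }r\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
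Let $\lambda_k=4\pi^2|k|^2$ for $k\in\mathbb Z^d\setminus\{0\}$. Restricting the following integral to $[1/\lambda_k,2/\lambda_k]$ shows that
\[
\frac1{\lambda_k(1+r^2\lambda_k)^2}\le e^2\int_0^1e^{-s\lambda_k}\min\{1,s^2r^{-4}\}\dd s .
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Big|\int A_rg\dd\nu\Big|^2\le\|\nabla g\|^2\sum_{k\ne0}\frac{|\hat\nu(k)|^2}{\lambda_k(1+r^2\lambda_k)^2}\le e^2\|\nabla g\|^2\iint\int_0^1\Gamma_s(x-y)\min\{1,s^2r^{-4}\}\dd s\dd\nu\dd\nu .
\]
The bound $\Gamma_s\le Cs^{-d/2}$ and $d\le5$ show that the inner integral is at most $Ck_r(0)$. For $d\ge3$, dropping the minimum shows that it is also at most $C|x-y|^{2-d}$. This proves \eqref{energy}. Dirac measures give the first part of \eqref{sup}. The second follows by approximating $g$ in $H^1_{(0)}$ by smooth functions, because $\Lambda(r)\to\infty$.
\end{proof}

\section{The gradient flow structure of the model}\label{S:GF}

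Assume (A) and (S), and let $m\in D$. We identify $X=H^{-1}_{(m)}\times L^2$ with the Hilbert space $X_0=H^{-1}_{(0)}\times L^2$ by subtracting $m$, and we set $F=+\infty$ outside $H^1_{(m)}\times H^2$. By Parseval's identity,
\[
\Big|\int_\Omega L\nabla g\cdot\nabla v\dd x\Big|\le|L|\,\|\Delta g\|\,\|v\|\le\frac\kappa4\|\Delta g\|^2+\frac{|L|^2}\kappa\|v\|^2 .
\]
Consequently,
\begin{equation}\label{coerc}
F(u,h)\ge\tfrac\eps2\|\nabla u\|^2+\tfrac\kappa4\|\Delta h\|^2-C .
\end{equation}
With Rellich's theorem and Fatou's lemma, this shows that $F$ is lower semicontinuous on $X$. Write $F=F_1+F_2$ with $F_1=\eps^{-1}\int_\Omega W_1(u)$. Let $z,\tilde z\in H^1_{(m)}\times H^2$ and $\tilde z-z=(v,g)$. With $c_0=\frac\gamma{2\eps}+\frac{|L|^2}\kappa$ and $\omega=2c_0^2/\eps$, the inequality $\|v\|^2\le\|\nabla v\|\|v\|_{-1}$ gives
\begin{equation}\label{semi}
F_2(\tilde z)-F_2(z)-F_2'(z)[v,g]\ge\tfrac\eps2\|\nabla v\|^2-c_0\|v\|^2\ge\tfrac\eps4\|\nabla v\|^2-\tfrac\omega2\|v\|_{-1}^2 .
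\end{equation}
Hence (P1) applies to $F$. The next lemma adapts arguments of \cite{KNP,MZ,AW,Ab}.

\begin{lemma}\label{L:sub}
Let $z=(u,h)\in X$ and $\zeta=(a,q)\in X_0$. Then $\zeta\in\partial F(z)$ if and only if $z\in H^1\times H^2$ and there are $\mu\in H^1$, $\xi\in L^2$ satisfying \eqref{PDE2} and
\begin{equation}\label{aq}
a=-\Delta\mu,\qquad q=\kappa\Delta^2h-\Div(G\nabla h)+\Div(L\nabla u).
\end{equation}
In this case, for all $\tilde z=(\tilde u,\tilde h)\in H^1_{(m)}\times H^2$,
\begin{equation}\label{subgrad}
F(\tilde z)\ge F(z)+(\zeta,\tilde z-z)_X+\tfrac\eps4\|\nabla(\tilde u-u)\|^2-\tfrac\omega2\|\tilde z-z\|_X^2 .
\end{equation}
If $\|u\|_{H^1}+\|h\|_{H^2}\le R$, then every such pair $(\mu,\xi)$ satisfies
\begin{equation}\label{ell}
\|u\|_{W^{2,p}}+\|\xi\|_{L^p}+\|\mu\|_{H^1}+\|h\|_{H^4}\le C_R(1+\|\zeta\|_X).
\end{equation}
If $u$, $\mu$ and $\nabla^2h$ are bounded, then so is $\xi$.
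\end{lemma}

\begin{proof}
Suppose that $\mu$ and $\xi$ exist. Then $0\le W_1(u)\le\xi u$, so $F(z)<\infty$. Since $(a,v)_{-1}=\int_\Omega\mu v$ for $v\in H^1_{(0)}$, the convexity of $W_1$ and \eqref{semi} give \eqref{subgrad}. In particular, $\zeta\in\partial F(z)$.

Conversely, let $\zeta\in\partial F(z)$. We test the defining inequality with $z+s(\tilde z-z)$, use the convexity of $F_1$ and let $s\downarrow0$. This gives
\[
F_1(\tilde z)-F_1(z)+F_2'(z)[\tilde z-z]\ge(\zeta,\tilde z-z)_X .
\]
Varying $h$ yields the equation for $q$, and hence $\|h\|_{H^3}\le C(R+\|q\|)$. Varying $u$ shows that $u$ is the unique minimizer in $H^1_{(m)}$ of
\[
J(v)=\int_\Omega\Big(\frac{\eps^2}2|\nabla v|^2+W_1(v)-fv\Big)\dd x,\qquad f=\eps(-\Delta)^{-1}a-W_2'(u)-\eps\Div(L\nabla h).
\]
Note that $\|f\|_{H^1}\le C_R(1+\|\zeta\|_X)$.

Replace $W_1$ in $J$ by its Moreau--Yosida approximation $W_{1,n}$ with parameter $1/n$, and let $\beta_n=W_{1,n}'$. The minimizer $v_n$ solves $-\eps^2\Delta v_n+\beta_n(v_n)=f+c_n$ for some $c_n\in\R$. Choose $\delta>0$ with $m\pm\delta\in D$. By convexity and $0\le W_{1,n}\le W_1$,
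\begin{equation}\label{L1}
y(s-m)\ge\delta|y|-\max_\pm W_1(m\pm\delta)\quad\text{if $y=\beta_n(s)$ or $y\in\beta(s)$.}
\end{equation}
Testing with $v_n-m$ therefore bounds $v_n$ in $H^1$ and $\beta_n(v_n)$ in $L^1$, and hence also $c_n$. Testing with truncations of $|\beta_n(v_n)|^{k-2}\beta_n(v_n)$, which are nondecreasing functions of $v_n$, gives $\|\beta_n(v_n)\|_{L^k}\le\|f+c_n\|_{L^k}$ for $2\le k<\infty$. Along a subsequence, $c_n\to c$, $v_n\rightharpoonup v$ in $H^2$, and $\beta_n(v_n)\rightharpoonup\xi$ in $L^2$. Maximal monotonicity gives $\xi\in\beta(v)$. Thus $v$ minimizes $J$, so $v=u$, and
\begin{equation}\label{xic}
-\eps^2\Delta u+\xi=f+c,\qquad\|\xi\|_{L^k}\le\|f+c\|_{L^k}\quad(2\le k\le\infty).
\end{equation}
The function $\mu=(-\Delta)^{-1}a+c/\eps$ has the required properties.

Any other admissible pair differs from $(\mu,\xi)$ by constants and solves the equation in \eqref{xic} with some $c'$ in place of $c$. Testing that equation with $u-m$ and with $1$, and using \eqref{L1}, gives $|c|+|c'|\le C_R(1+\|f\|)$. Now \eqref{xic} with $k=p$ and elliptic regularity prove \eqref{ell}. The choice $k=\infty$ proves the last assertion.
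\end{proof}

\section{Mathematical analysis}

\subsection{Main results}\label{S:main}
From now on we assume (A), (S) and (I).

\subsubsection{Well-posedness and regularization for general potentials}

\begin{definition}\label{D:sol}
A \emph{solution} of \eqref{PDE} is a pair $z=(u,h)\in C([0,\infty);X)\cap H^1_{\rm loc}((0,\infty);X)$ with $z(0)=(u_0,h_0)$ and the following property. For almost every $t>0$, we have $z(t)\in H^1\times H^2$, and there are $\mu(t)\in H^1$ and $\xi(t)\in L^2$ such that \eqref{PDE} holds in the sense of distributions on $\Omega$.
\end{definition}

\begin{theorem}\label{T:WP}
Let $d\ge2$. There is a unique solution, and solutions with the same $m$ satisfy $\|z(t)-\tilde z(t)\|_X\le e^{\omega t}\|z(0)-\tilde z(0)\|_X$. System \eqref{PDE} holds at every $t>0$ if $\partial_t$ is read as the right derivative. Moreover:
\begin{enumerate}[label=\textnormal{(\roman*)}]
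\item For every $\tau>0$,
\[
\sup_{t\ge\tau}\big(\|u(t)\|_{W^{2,p}}+\|\xi(t)\|_{L^p}+\|\mu(t)\|_{H^1}+\|h(t)\|_{H^4}+\|\partial_th(t)\|\big)<\infty .
\]
Also $\partial_tu\in L^2_{\rm loc}((0,\infty);H^1)$, and $\|\nabla\mu(t)\|+\|\partial_th(t)\|\to0$ as $t\to\infty$.
\item For $0<s<t$,
\[
F(z(t))+\int_s^t\big(\|\nabla\mu\|^2+\|\partial_th\|^2\big)\dd t'=F(z(s)).
\]
If $F(u_0,h_0)<\infty$, this also holds for $s=0$, and the solution is the weak solution of \cite[Definition~4.5]{KPT} on every interval $[0,T]$.
\item If $\beta(m)$ is a singleton, then $\mu(t)$ and $\xi(t)$ are unique for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:GEN}
Let $2\le d\le5$. For all $t>0$ outside a set of Hausdorff dimension at most $(d-2)/4$, the function $\mu(t)$ is continuous and $\xi(t)$ is bounded.
\end{theorem}

\subsubsection{Separation from the pure phases and partial regularity}

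\begin{theorem}\label{T:SEP}
Let $2\le d\le5$ and assume \textnormal{(B)}. Then $u$ is continuous on $Q$, so $\Sigma$ is closed in $Q$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $W\in C^\infty(-1,1)$, then $u$, $\mu$ and $h$ are $C^\infty$ on $Q\setminus\Sigma$.
\item There are $T_*,\delta>0$ such that $|u|\le1-\delta$ on $[T_*,\infty)\times\Omega$.
\item Suppose that, for both signs,
\[
\limsup_{\lambda\downarrow0}\frac{b_\pm(\lambda)}{|\ln\lambda|^{1/2}}>0\quad\text{if }d=2,\qquad\limsup_{\lambda\downarrow0}\lambda^{\frac{d-2}{6-d}}\,b_\pm(\lambda)>0\quad\text{if }d\ge3 .
\]
Then $\Sigma=\emptyset$, and $\sup_{[\tau,\infty)\times\Omega}|u|<1$ for every $\tau>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:PR}
Let $d\in\{3,4,5\}$. Assume \textnormal{(B)} and, for both signs,
\begin{equation}\label{log}
\liminf_{\lambda\downarrow0}\frac{b_\pm(\lambda)}{|\ln\lambda|}>0 .
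\end{equation}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The set $\mathcal T=\{t>0:\max_\Omega|u(t)|=1\}$ satisfies $\mathcal H^{(d-2)/4}(\mathcal T)=0$.
\item The set $\Sigma$ has zero parabolic $(d-2)$-capacity: every nonzero finite Borel measure $\sigma\ge0$ concentrated on $\Sigma$ satisfies $\iint\varrho^{2-d}\dd\sigma\dd\sigma=\infty$. In particular, $\mathcal P^s(\Sigma)=0$ for all $s>d-2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the Flory--Huggins potential, the solution is thus smooth on all of $Q$ if $d=2$. If $d=3$, it is smooth outside a closed set of parabolic dimension at most $1$, and $\mathcal H^{1/4}(\mathcal T)=0$. Theorem~\ref{T:GEN} and all parts of Theorem~\ref{T:WP} apply to the double-obstacle potential.
\end{remark}

\subsection{Proofs}\label{S:proofs}
We fix $\tau>0$ and write $Q_\tau=[\tau,\infty)\times\Omega$. Constants may depend on $\tau$, the parameters and the solution.

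\subsubsection{Proof of Theorem~\ref{T:WP}}\mbox{}

\step{Step 1: Existence, uniqueness and the energy equality.}
Let $u_{0,n},h_{0,n}$ be mollifications of the data. The function $m+(1-\frac1n)(u_{0,n}-m)$ takes values in a compact subset of $D$. Hence $(u_0,h_0)$ lies in the closure of $\{F<\infty\}$. By Lemma~\ref{L:sub}, system \eqref{PDE} is equivalent to $-z'\in\partial F(z)$, and $\|z'\|_X^2=\|\nabla\mu\|^2+\|\partial_th\|^2$. Thus (P1) gives the assertions preceding (i), as well as the energy equality.

\step{Step 2: Uniform bounds.}
The mean of $h$ is constant by \eqref{PDE3}. The energy equality and \eqref{coerc} therefore bound $z$ in $H^1\times H^2$ on $[\tau/2,\infty)$ and give $z'\in L^2(\tau/2,\infty;X_0)$. Since $e^{-\omega t}\|z'(t)\|_X$ is nonincreasing,
\[
\|z'(t)\|_X^2\le\frac{2e^{\omega\tau}}\tau\int_{t-\tau/2}^t\|z'\|_X^2\dd t'\qquad(t\ge\tau).
\]
Hence $M:=\sup_{t\ge\tau}\|z'(t)\|_X^2$ is finite, and $\|z'(t)\|_X\to0$. The bound in (i) follows from \eqref{ell}.

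\step{Step 3: Regularity in time.}
For $\tau\le s<t$ we have
\[
\|z'(s)\|_X^2\ge e^{-2\omega(t-s)}\|z'(t)\|_X^2\ge\|z'(t)\|_X^2-2\omega M(t-s).
\]
So the function
\[
\Theta(t)=2\omega Mt-\|z'(t)\|_X^2
\]
is nondecreasing on $[\tau,\infty)$. We apply \eqref{subgrad} at $z(s)$ with $\zeta=-z'(s)$ and $\tilde z=z(t)$, and insert the energy equality. This yields
\[
\int_s^t\big(z'(t')-z'(s),z'(t')\big)_X\dd t'+\frac\eps4\|\nabla u(t)-\nabla u(s)\|^2\le\frac\omega2M(t-s)^2 .
\]
With the identity $2(a-b,a)=\|a-b\|^2+\|a\|^2-\|b\|^2$, we obtain
\[
\int_s^t\|z'(t')-z'(s)\|_X^2\dd t'+\frac\eps2\|\nabla u(t)-\nabla u(s)\|^2\le\int_s^t\big(\Theta(t')-\Theta(s)\big)\dd t' .
\]
In particular, for all $\tau\le s<t$,
\begin{equation}\label{key}
\int_s^t\|\nabla\mu(t')-\nabla\mu(s)\|^2\dd t'+\frac\eps2\|\nabla u(t)-\nabla u(s)\|^2\le(t-s)\big(\Theta(t)-\Theta(s)\big).
\end{equation}
Taking $t=s+\ell$ and integrating in $s$ gives
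\[
\int_\tau^T\ell^{-2}\|\nabla u(s+\ell)-\nabla u(s)\|^2\dd s\le\frac2\eps\big(\Theta(T+\ell)-\Theta(\tau)\big).
\]
Thus $\partial_tu\in L^2(\tau,T;H^1)$, which completes the proof of (i).

\step{Step 4: The functions $\mu$ and $\xi$.}
At a given time, two admissible functions $\xi$ differ by a constant. If it is nonzero, then $u(t)$ takes almost all of its values in the countable set on which $\beta$ is multivalued. Then $\nabla u(t)=0$ almost everywhere, so $u(t)\equiv m$ and $\beta(m)$ is not a singleton. This proves (iii).

In general, we select the smallest admissible value of $\langle\mu\rangle$. By \eqref{subgrad}, \eqref{ell} and weak compactness, this value is a lower semicontinuous function on the graph of $\partial F$, so it is measurable in $t$. If $F(u_0,h_0)<\infty$, then $z$ is bounded in $H^1\times H^2$ and $z'$ is square integrable down to $t=0$. Hence \eqref{ell} gives $\mu\in L^2(0,T;H^1)$ and $\xi\in L^2(0,T;L^2)$, and interpolation gives $z\in C([0,T];L^2\times H^1)$. So we have a weak solution in the sense of \cite{KPT}. Conversely, every such weak solution satisfies Definition~\ref{D:sol} on $[0,T]$ and therefore coincides with $z$. \qed

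\subsubsection{Proof of Theorem~\ref{T:GEN}}
The first two steps will also be used in the later proofs.

\step{Step 1: H\"older continuity.}
As $d\le5$, the spaces $W^{2,p}$ and $H^4$ embed into $C^{0,1/2}(\Omega)$. The map $z$ is Lipschitz in $X$ and bounded in $H^1\times H^2$ on $[\tau,\infty)$. Hence $u$ and $h$ are $\frac12$-H\"older continuous in time with values in $L^2$. The interpolation inequality $\|g\|_{L^\infty}\le C\|g\|^{1/(d+1)}\|g\|_{C^{0,1/2}}^{d/(d+1)}$ gives
\begin{equation}\label{hold}
|u(t,x)-u(t',y)|+|h(t,x)-h(t',y)|\le C\big(|x-y|^{1/2}+|t-t'|^{1/12}\big)\quad\text{on }Q_\tau .
\end{equation}
Thus $u,h\in\mathcal C^{1/3}(Q_\tau)$ for every $\tau>0$. Applying (P2) to \eqref{PDE3} on time intervals of fixed length, we find that $\nabla^2h$ is bounded on $Q_\tau$.

\step{Step 2: Time averages.}
For an interval $I$ with endpoints $\tau\le s<t$, we put
\[
\mu_I=\frac1{|I|}\int_I\mm(t')\dd t',\qquad\Theta(I)=\Theta(t)-\Theta(s).
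\]
Then $\Delta\mu_I=(u(t)-u(s))/|I|$. By \eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{avg}
\|\nabla(\mu_I-\mm(s))\|^2\le\Theta(I),\qquad|I|\,\|\nabla\Delta\mu_I\|^2\le\min\Big\{\frac2\eps\Theta(I),\int_I\|\nabla\partial_tu\|^2\dd t'\Big\}.
\end{equation}
Now let $I=[t,t+\ell]$ and split $\mm(t)=(\mm(t)-\mu_I)+\mu_I$. We estimate the first part by \eqref{sup}, and the second by \eqref{res} and \eqref{sup}. This gives
\begin{equation}\label{incr}
\|(A_{r/2}-A_r)\mm(t)\|_{L^\infty}\le C\Lambda(r)\big(\Theta(I)^{1/2}+r^2\|\nabla\Delta\mu_I\|\big).
\end{equation}

\step{Step 3: Conclusion.}
Let $\frac{d-2}4<s<1$. By (P3), $\Theta([t,t+\ell])=O(\ell^s)$ for $\mathcal H^s$-almost every $t>\tau$. For such $t$ and $\ell=r^4$, the right-hand side of \eqref{incr} is $O(\Lambda(r)r^{2s})$ by \eqref{avg}. This is summable over $r=2^{-j}$. Hence $A_{2^{-j}}\mm(t)$ converges uniformly, and $\mu(t)$ is continuous. By Step~1 and Lemma~\ref{L:sub}, $\xi(t)$ is bounded. Since $s$ and $\tau$ were arbitrary, the theorem follows. \qed

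\subsubsection{Proof of Theorem~\ref{T:SEP}}
Continuity was shown in \eqref{hold}. Under (B) we have $\beta(\pm1)=\emptyset$. So, for every $t>0$, $|u(t)|<1$ and $\xi(t)=W_1'(u(t))$ almost everywhere.

\step{Step 1: Smoothness outside $\Sigma$.}
Suppose that $u,h\in\mathcal C^s_{\rm loc}(Q\setminus\Sigma)$ for some $s\in\frac13+2\mathbb N_0$. Then (P2) and \eqref{PDE3} give $h\in\mathcal C^{s+2}_{\rm loc}(Q\setminus\Sigma)$. In the equation
\[
\partial_tu+\eps\Delta^2u=\Delta\big(\eps^{-1}W'(u)+\Div(L\nabla h)\big),
\]
the expression in parentheses therefore belongs to $\mathcal C^s_{\rm loc}(Q\setminus\Sigma)$. By (P2), $u\in\mathcal C^{s+2}_{\rm loc}(Q\setminus\Sigma)$. Induction, starting from \eqref{hold}, proves (i).

\step{Step 2: The chemical potential near the pure phases.}

\begin{lemma}\label{L:touch}
There is $C_0$ with the following property. Let $(t,x)\in Q_\tau$, $0<r\le\frac12$ and $\pm u(t,x)\ge1-r^2$. Then every number $Y\ge C_0\pm\eps A_r\mm(t,x)$ satisfies
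\[
Y\ge1\qquad\text{and}\qquad b_\pm(2\eps^{-2}r^2Y)\le2Y .
\]
\end{lemma}

\begin{proof}
We treat the upper sign, the other being symmetric, and suppress $t$. By \eqref{PDE2},
\[
-\eps^2\Delta u+\xi=\eps\mm+f,\qquad f=\eps\langle\mu\rangle-W_2'(u)-\eps\Div(L\nabla h).
\]
The function $f$ is bounded on $Q_\tau$. All terms lie in $L^p$, so we may apply $A_r$ and evaluate at $x$. Let $\lambda=A_r(1-u)(x)\ge0$. Then
\[
-r^2A_r\Delta u(x)=u(x)-A_ru(x)\ge\lambda-r^2 .
\]
As $u(x)\ge\frac34$, estimate \eqref{hold} gives a $\delta>0$, independent of $(t,x)$ and $r$, such that $u>0$ on $B_\delta(x)$. The negative part $\xi^-$ vanishes on this ball, so \eqref{tail} gives $A_r\xi^-(x)\le C_\delta\|\xi\|_{L^1}\le C$. For a suitable $C_0$ we conclude that
\[
\eps^2r^{-2}\lambda+A_r\xi^+(x)\le\eps A_r\mm(x)+C_0-1\le Y-1 .
\]
Hence $Y\ge1$ and $\lambda\le\eps^{-2}r^2Y$. By Markov's inequality, the probability measure $K_r(x-y)\dd y$ gives mass at least $\frac12$ to the set $\{1-u\le2\eps^{-2}r^2Y\}$. On this set, $\xi^+\ge b_+(2\eps^{-2}r^2Y)$ almost everywhere. Therefore $\frac12b_+(2\eps^{-2}r^2Y)\le A_r\xi^+(x)\le Y$.
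\end{proof}

\step{Step 3: Large times.}
Let $Y=C_0+1$, and choose $r\le\frac12$ so small that $b_\pm(2\eps^{-2}r^2Y)>2Y$ for both signs. Since $\|\nabla\mu(t)\|\to0$, estimate \eqref{sup} gives $\eps\|A_r\mm(t)\|_{L^\infty}\le1$ for all large $t$. For these $t$, Lemma~\ref{L:touch} forces $|u(t)|<1-r^2$. This proves (ii).

\step{Step 4: All positive times.}
Suppose that $u(t,x)=\pm1$ with $t\ge\tau$, and let $\eta>0$. By \eqref{sup}, Lemma~\ref{L:touch} applies with $Y=\eta\Lambda(r)$ for all small $r$. Thus
\[
b_\pm\big(2\eps^{-2}\eta r^2\Lambda(r)\big)\le2\eta\Lambda(r).
\]
If $d=2$, the argument of $b_\pm$ is at most $r$ for small $r$, so $b_\pm(r)\le2\eta\sqrt{\ln(2/r)}$. If $d\ge3$, put $\alpha=\frac{d-2}{6-d}$ and $\lambda=2\eps^{-2}\eta r^{3-d/2}$. Since $\Lambda(r)=r^{1-d/2}$, we get $\lambda^\alpha b_\pm(\lambda)\le2(2\eps^{-2})^\alpha\eta^{1+\alpha}$ for all small $\lambda$. As $\eta$ is arbitrary, this contradicts the hypothesis of (iii) in either case. Hence $\Sigma=\emptyset$. The uniform bound follows from (ii) and the continuity of $u$ on $[\tau,T_*]\times\Omega$. \qed

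\subsubsection{Proof of Theorem~\ref{T:PR}}\mbox{}

\step{Step 1: Logarithmic growth of the averages.}
Apply Lemma~\ref{L:touch} with $Y=C_0\pm\eps A_r\mm(t,x)$. Either $Y\ge1/r$, or $2Y\ge b_\pm(2\eps^{-2}r)$. By \eqref{log}, there are $c,r_*>0$ such that
\begin{equation}\label{lower}
\pm A_r\mm(t,x)\ge c|\ln r|\quad\text{whenever $t\ge\tau$, $r\le r_*$ and $\pm u(t,x)\ge1-r^2$.}
\end{equation}

\step{Step 2: The singular times.}
Let $s=\frac{d-2}4\in(0,1)$, so that $\Lambda(r)=r^{-2s}$. By (P3), for $\mathcal H^s$-almost every $t>\tau$ there is a constant $C_t$ such that, as $\ell\downarrow0$,
\[
\Theta([t,t+\ell])\le C_t\ell^s,\qquad\int_t^{t+\ell}\|\nabla\partial_tu\|^2\dd t'=o(\ell^s).
\]
Fix such a $t$ and $\eta>0$, and take $\ell=\eta r^4$ in \eqref{incr}. By \eqref{avg},
\[
\|(A_{r/2}-A_r)\mm(t)\|_{L^\infty}\le C\,C_t^{1/2}\eta^{s/2}+\eta^{(s-1)/2}\,o(1)\qquad\text{as }r\downarrow0 .
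\]
Since $\eta$ is arbitrary, the left-hand side tends to zero. Summing over dyadic $r$ gives $\|A_{2^{-n}}\mm(t)\|_{L^\infty}=o(n)$. In view of \eqref{lower}, $t\notin\mathcal T$. As $\tau$ is arbitrary, this proves (i).

\step{Step 3: Measures of finite energy on $\Sigma$.}
Suppose that some $\sigma\ne0$ concentrated on $\Sigma$ has $\iint\varrho^{2-d}\dd\sigma\dd\sigma<\infty$. After restricting and normalizing $\sigma$, we may assume that it is a probability measure concentrated on $\{u=1\}\cap([\tau,\tau+1)\times\Omega)$ for some $\tau>0$. The case $u=-1$ is symmetric.

For fixed $t$, the measure $\nu=\sigma(\{t\}\times\cdot\,)$ satisfies $\iint|x-y|^{2-d}\dd\nu\dd\nu<\infty$. By \eqref{energy}, $\int A_r\mm(t)\dd\nu$ stays bounded as $r\downarrow0$, and so \eqref{lower} forces $\nu=0$. Hence $\sigma\otimes\sigma$ does not charge the set $\{t=t'\}$. By dominated convergence,
\begin{equation}\label{ej}
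e_j:=\iint_{\{|t-t'|\le16^{-j}\}}\varrho^{2-d}\dd\sigma\dd\sigma\longrightarrow0\qquad\text{as }j\to\infty .
\end{equation}

Let $r_j=2^{-j}$, and let $\mathcal I_j$ be the partition of $[\tau,\tau+1)$ into half-open intervals of length $16^{-j}$. Write $\sigma_I=\sigma(I\times\cdot\,)$. Let $n\le j$ and $I\in\mathcal I_j$. Any two points $(t,x),(t',y)\in I\times\Omega$ have distance $\varrho\le|x-y|+r_n$, so that $k_{r_n}(x-y)\le\varrho^{2-d}$. Therefore \eqref{energy} and the Cauchy--Schwarz inequality give, for arbitrary $g_I\in H^1_{(0)}$,
\begin{equation}\label{sumI}
\sum_{I\in\mathcal I_j}\Big|\int A_{r_n}g_I\dd\sigma_I\Big|\le Ce_j^{1/2}\Big(\sum_{I\in\mathcal I_j}\|\nabla g_I\|^2\Big)^{1/2}\qquad(n\le j).
\end{equation}

\step{Step 4: Refinement in time and in space.}
For $0\le n\le j$ define
\[
Z(n,j)=\sum_{I\in\mathcal I_j}\int A_{r_n}\mu_I\dd\sigma_I .
\]
Note that $\sum_{I\in\mathcal I_j}\Theta(I)=\Theta(\tau+1)-\Theta(\tau)$ for every $j$.

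For $I\in\mathcal I_{j+1}$, let $\hat I\in\mathcal I_j$ be the interval containing $I$, and let $s$ be the left endpoint of $\hat I$. By \eqref{key} on $\hat I$,
\[
\|\nabla(\mu_I-\mm(s))\|^2\le16\,\Theta(\hat I),\qquad\|\nabla(\mu_{\hat I}-\mm(s))\|^2\le\Theta(\hat I).
\]
The functions $g_I=\mu_I-\mu_{\hat I}$ thus satisfy $\sum_I\|\nabla g_I\|^2\le400\,(\Theta(\tau+1)-\Theta(\tau))$. Since $Z(n,j+1)-Z(n,j)=\sum_{I\in\mathcal I_{j+1}}\int A_{r_n}g_I\dd\sigma_I$, estimate \eqref{sumI} gives
\begin{equation}\label{tstep}
|Z(n,j+1)-Z(n,j)|\le Ce_{j+1}^{1/2}\qquad(n\le j).
\end{equation}

Next, for $I\in\mathcal I_{j+1}$, identity \eqref{res} gives $(A_{r_{j+1}}-A_{r_j})\mu_I=A_{r_j}g_I$, where now $g_I=-\frac34r_j^2A_{r_{j+1}}\Delta\mu_I$. Since $r_j^4=16|I|$, estimate \eqref{avg} yields $\|\nabla g_I\|^2\le32\eps^{-1}\Theta(I)$. By \eqref{sumI},
\begin{equation}\label{xstep}
|Z(j+1,j+1)-Z(j,j+1)|\le Ce_{j+1}^{1/2}.
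\end{equation}
We pass from $(0,0)$ to $(n,n)$ by alternating \eqref{tstep} and \eqref{xstep}, and then to $(n,7n)$ by \eqref{tstep} alone. In view of \eqref{ej},
\begin{equation}\label{upper}
|Z(n,7n)|\le|Z(0,0)|+C\sum_{j=1}^{7n}e_j^{1/2}=o(n).
\end{equation}

\step{Step 5: Conclusion.}
Let $u(t,x)=1$ with $t\in I\in\mathcal I_{7n}$. For large $n$ and all $t'\in I$, estimate \eqref{hold} gives
\[
u(t',x)\ge1-C2^{-7n/3}\ge1-r_n^2 .
\]
Averaging \eqref{lower} over $t'\in I$ shows that $A_{r_n}\mu_I(x)\ge cn\ln2$. Integrating with respect to $\sigma$, we obtain $Z(n,7n)\ge cn\ln2$, which contradicts \eqref{upper}. This proves the assertion on the capacity.

Finally, suppose that $\mathcal P^s(\Sigma)>0$ for some $s>d-2$. As $\Sigma$ is a countable union of compact sets, (P4) provides a nonzero measure $\sigma$ on $\Sigma$ with $\sigma(B_r)\le Cr^s$ for all parabolic balls. Summing over dyadic annuli gives $\iint\varrho^{2-d}\dd\sigma\dd\sigma<\infty$, which we have just excluded. \qed

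\end{document}
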